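\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Simple Near-optimal Linear Sketches for Hypergraph Cut Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna, Putterman, and Sudan (FOCS 2024) proved that a $(1\pm\eps)$ cut-sparsifier of a hypergraph with $n$ vertices, at most $m$ hyperedges, and arity at most $r$ can be recovered from a linear sketch of $\Ot(nr\log(m)/\eps^2)$ bits. We give a short, self-contained proof of this theorem, including its extension to $k$-cuts.

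Our sketch replaces each hyperedge by a star and stores ordinary graph $\ell_0$-samplers for the resulting multigraph. The decoder greedily builds one basis of a count matroid, and the sparsifier is a reweighted subset of that basis. A single potential function bounds the number of samplers needed. No random fingerprinting, strength computation, or preprocessing sketch is involved, and no earlier sparsification theorem is assumed.
\end{abstract}

\section{Introduction}

This paper is about recovering the cuts of a hypergraph from few linear measurements. A \emph{$(1\pm\eps)$-sparsifier} of a hypergraph $H$ is a reweighted subhypergraph in which every cut has weight within a factor $1\pm\eps$ of its size in $H$. A \emph{linear sketch} of $H$ is the image of its indicator vector under a random linear map that is chosen independently of $H$ and known to the decoder. As in \cite{KPS24}, its size is the number of bits needed to write down this image. The parameters are the number of vertices $n$, a bound $m$ on the number of hyperedges, and a bound $r$ on their arity. Both $r$ and $\log m$ can be of order $n$, so their exponents matter.

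Cut sparsification of graphs goes back to Karger \cite{Kar93} and Bencz\'ur and Karger \cite{BK96}. Kogan and Krauthgamer \cite{KK15} brought it to hypergraphs, Chen, Khanna, and Nagda \cite{CKN20} showed that $O(n\log(n)/\eps^2)$ hyperedges suffice, and Quanrud \cite{Qua24} gave another route to near-linear size, based on $k$-cuts. Linear sketches for graph sparsifiers are due to Ahn, Guha, and McGregor \cite{AGM12a,AGM12b}. Guha, McGregor, and Tench \cite{GMT15} extended them to hypergraphs, with a quadratic dependence on $r$. Khanna, Putterman, and Sudan \cite{KPS24} then achieved $\Ot(nr\log(m)/\eps^2)$ bits and proved a lower bound of $\Omega(nr\log(m/n)/\log n)$.

Their upper bound has a long proof. It fingerprints hyperedges at many rates and analyzes the result by cases on degrees and arities. It builds a strength decomposition on top of this, and adds a preprocessing sketch to save the last factor of $\log m$. The later streaming algorithms of \cite{KPS25} build on that sketch. Khanna, Li, and Putterman \cite{KLP25} found a different algorithm, based on vertex sampling, which even gives spectral sparsifiers (see \cite{LZ26} for a sharpening). It relies on spectral sampling theorems and on sketches for effective resistance sampling. Its size is $\Ot(nr\,\polylog(m)/\eps^2)$, so it does not imply the bound of \cite{KPS24}.

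\subsection{Our Results}

We give a new proof of the main theorem of \cite{KPS24}, in the following explicit form. As in that paper, $\Ot(\cdot)$ hides factors polylogarithmic in its argument.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a randomized linear sketch of
\[
O\big(nr\log(mn)\log^7(n/\eps)/\eps^2\big)=\Ot(nr\log(m)/\eps^2)
\]
bits with the following guarantee. Let $H$ be an unweighted hypergraph with $n$ vertices and at most $m$ hyperedges, each of arity at most $r$. With probability at least $1-n^{-9}$, the decoder returns a $(1\pm\eps)$-sparsifier of $H$ with $O(n\log^3(n/\eps)/\eps^2)$ hyperedges. Moreover, the sparsifier preserves to within $1\pm\eps$ the weight crossing every partition of the vertices, into any number of parts.
\end{theorem}

The exponent $9$ can be raised to any constant by changing the constants below, and decoding takes polynomial time (Remark~\ref{rmk:time}). The proof assumes only textbook facts, chiefly Hoeffding's inequality and the invertibility of Vandermonde matrices.

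The new ingredient is the recovery procedure of Section~\ref{sec:recovery} and its analysis. Several other ideas are borrowed, although we prove what we use. Summing vertex sketches and sampling at geometric rates come from \cite{AGM12a,AGM12b}. The matroid is that of Lorea \cite{Lor75} and Frank, Kir\'aly, and Kriesell \cite{FKK03}, and the facts about its tight sets are standard \cite{ST09}. The cut-counting bound is Quanrud's \cite{Qua24}, and we prove it by Karger's random contraction \cite{Kar93}. Two ideas come from \cite{KPS24} itself: opening the sparsest sample first keeps supports small, and only logarithmically many levels contribute much error to any one cut. Charging rejected elements against those that remain at the end is in the spirit of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT95}.

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:sparsifiers} proves Theorem~\ref{thm:main} assuming a recovery sketch, and Section~\ref{sec:recovery} constructs that sketch.

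\section{Technical Overview}\label{sec:overview}

\subsection{Sparsification via One Greedy Basis}

Take $\kappa=\polylog(n/\eps)/\eps^2$, and call a set of hyperedges independent if every nonempty vertex set $W$ contains at most $\kappa(|W|-1)$ of them. A maximal independent subset, or basis, of a hypergraph splits the vertices into well-connected parts and contains every hyperedge that crosses between parts. This is what one step of sparsification needs: keep the crossing hyperedges, and sample the others at rate $1/2$.

We therefore want bases of nested samples $H=H_0\supseteq H_1\supseteq\cdots$. We start from the sparsest sample and extend a basis of $H_{i+1}$ to a basis of $H_i$. Only $\poly(n/\eps)$ hyperedges of $H_i$ are candidates for this extension. So $\log m$ enters the sketch size only once, as the number of levels.

\subsection{Recovery using Stars}

To extend a basis, each part repeatedly draws a hyperedge leaving it. The obstacle identified in \cite{KPS24} is that the samplers of different parts must share their randomness. If $q$ hyperedges each meet the same $q$ parts once, then all parts draw the same hyperedge, and $q$ samplers have been spent on one discovery.

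We instead replace each hyperedge by a star whose spokes carry the name of the hyperedge, and we sample spokes. A spoke has only two ends, so at most two parts can draw it. Many parts can still draw different spokes of one hyperedge, but this also gives progress. If a part is likely to draw a spoke that has just become useless, then a large fraction of its spokes have just become useless, and the logarithm of its degree has dropped. Thus in each round every unfinished part makes a constant amount of expected progress, either by enlarging the basis or by lowering its log-degree. With $s$ unfinished parts, only $O(\kappa s)$ progress remains to be made. Hence $\Ot(\kappa)$ rounds suffice, whatever the arity.

\section{Preliminaries}\label{sec:prelim}

We identify a hypergraph on $V=[n]$ with its set of hyperedges. Hyperedges with fewer than two vertices cross no cut, and the sketch ignores them. So \emph{hyperedge} will mean a subset of $V$ of size between $2$ and $r$. We may assume $m\le\min(2^n,n^r)$. We may also assume $n\ge512$, since otherwise all of $H$ fits in $O(1)$ bits. Logarithms are to base $2$. Throughout,
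\[
\Lambda=\lceil\log(n/\eps)\rceil,\qquad
\delta=\frac{\eps}{12\Lambda},\qquad
\kappa=\lceil 40\Lambda/\delta^2\rceil,\qquad
M=5\kappa n^2 .
\]
For $W\subseteq V$, let $G[W]$ be the set of hyperedges of $G$ contained in $W$. A hyperedge \emph{crosses} a partition $Q$ if it lies in no single part. We write $\partial_QG$ for the set of hyperedges of $G$ crossing $Q$, and $|Q|$ for the number of parts.

\subsection{$\ell_0$-samplers}

We use the usual $\ell_0$-sampler \cite{JST11,CF14}, in a form that specifies which coordinate is returned. Appendix~\ref{sec:sampler} gives the short proof.

\begin{fact}\label{fact:sampler}
Let $N\ge2$ and $b\ge1$ be integers, and give each $a\in[N]$ an independent uniform \emph{priority} $\pi(a)\in[0,1]$. There is a linear sketch $\mathcal S_\pi$ of $O(b^2\log N)$ bits with the following property. For each fixed $x\in\{0,\pm1\}^N$ with at most $2^b$ nonzero entries, except with probability $(2b+1)2^{-b}$, decoding $\mathcal S_\pi(x)$ returns the element of least priority in the support of $x$, or correctly reports that $x=0$.
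\end{fact}

\subsection{Bases in Hypergraphs}

\begin{definition}
A hypergraph $F$ is \emph{independent} if $|F[W]|\le\kappa(|W|-1)$ for every nonempty $W\subseteq V$. A set $W$ attaining equality is \emph{tight} for $F$. A \emph{basis} of a hypergraph $G$ is an inclusion-maximal independent subset of $G$.
\end{definition}

\begin{claim}\label{clm:tight}
Let $F$ be independent.
\begin{enumerate}
\item The maximal tight sets form a partition $P(F)$ of $V$.
\item For $e\notin F$, the set $F\cup\{e\}$ is independent if and only if $e$ crosses $P(F)$. Hence $F\subseteq G$ is a basis of $G$ if and only if $\partial_{P(F)}G\subseteq F$.
\item If $F'\supseteq F$ is independent, then $P(F)$ refines $P(F')$.
\item Any partition of a tight set $W$ into $q$ pieces is crossed by at least $\kappa(q-1)$ hyperedges of $F[W]$.
\end{enumerate}
\end{claim}

\begin{proof}
Singletons are tight. If tight sets $W,W'$ intersect, then
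\[
|F[W\cup W']|\ge|F[W]|+|F[W']|-|F[W\cap W']|\ge\kappa(|W\cup W'|-1),
\]
so their union is tight. This gives (1). Adding $e$ violates the constraint for $W$ exactly when $W$ is tight and contains $e$, which gives (2). A set tight for $F$ is tight for $F'$, which gives (3). For (4), the pieces contain at most $\kappa(|W|-q)$ of the $\kappa(|W|-1)$ hyperedges of $F[W]$.
\end{proof}

\begin{claim}\label{clm:canonical}
Any two bases $F,F'$ of $G$ have $P(F)=P(F')$.
\end{claim}

\begin{proof}
Let $W\in P(F)$ meet the parts $A_1,\dots,A_q$ of $P(F')$, and let $U$ be the union of these parts. At least $\kappa(q-1)$ hyperedges of $F[W]$ cross $P(F')$, and they all belong to the basis $F'$. Therefore
\[
|F'[U]|\ge\sum_j\kappa(|A_j|-1)+\kappa(q-1)=\kappa(|U|-1).
\]
So $U$ is tight for $F'$, which forces $q=1$. Thus $P(F)$ refines $P(F')$, and the converse follows by symmetry.
\end{proof}

We write $P(G)$ for this common partition, and call $C(G)=G\setminus\partial_{P(G)}G$ the \emph{core} of $G$. If $G'\subseteq G$, then a basis of $G'$ extends to a basis of $G$, so $C(G')\subseteq C(G)$ by Claim~\ref{clm:tight}(3). Applying Claim~\ref{clm:tight}(4) to each part of $P(G)$ gives
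\begin{equation}\label{eq:connected}
|\partial_RC(G)|\ge\kappa\big(|R|-|P(G)|\big)\qquad\text{for every partition $R$ refining $P(G)$.}
\end{equation}

\begin{claim}[Cut counting, after \cite{Kar93,Qua24}]\label{clm:count}
Consider the sets $\partial_QC(G)$, as $Q$ ranges over all partitions of $V$. Every nonempty such set has size at least $\kappa$. For each integer $\alpha\ge1$, at most $n^{3\alpha}$ distinct such sets have size at most $\alpha\kappa$.
\end{claim}

\begin{proof}
Write $C=C(G)$ and $P=P(G)$. The first assertion is \eqref{eq:connected} for the common refinement of $P$ and $Q$.

For the second, consider the following experiment. Start with the partition $R$ into singletons. While $\rho:=|R|-|P|$ exceeds $\alpha$, pick a uniform hyperedge of $\partial_RC$ and merge the parts that it meets. The partition $R$ always refines $P$, so at the end at most $2\alpha$ of its parts are not parts of $P$. Give these parts independent uniform labels from $[n]$, give the other parts label $1$, and output the hyperedges of $C$ that see more than one label.

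Fix $X=\partial_QC$ with $|X|\le\alpha\kappa$. By \eqref{eq:connected}, each step picks a member of $X$ with probability at most $\alpha/\rho$. Since $\rho$ strictly decreases, no member of $X$ is ever picked with probability at least
\[
\prod_{\alpha<\rho\le n}(1-\alpha/\rho)\ge n^{-\alpha};
\]
the product equals $1/\binom n\alpha$ if $\alpha\le n$, and is empty otherwise. In that event the final $R$ refines $Q$. Number the parts of $Q$. With probability at least $n^{-2\alpha}$, each randomly labeled part receives the number of the part of $Q$ containing it, and then the output is $X$. So each such $X$ is output with probability at least $n^{-3\alpha}$.
\end{proof}

\section{Linear Sketching Sparsifiers from Bases}\label{sec:sparsifiers}

In this section we assume the following theorem, which is proved in Section~\ref{sec:recovery}.

\begin{theorem}[Recovery]\label{thm:recovery}
There is a randomized linear sketch of $O(nr\kappa\Lambda^4)$ bits, and a procedure $\mathrm{Extend}$, with the following property. Fix a hypergraph $G$ and an independent set $F\subseteq G$ with $|\partial_{P(F)}G|\le M$. Given $F$ and the sketch of $G$, with probability at least $1-n^{-13}$, $\mathrm{Extend}$ returns a basis of $G$ containing $F$.
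\end{theorem}

\subsection{The Algorithm}

Let $L=\lceil\log(mn^{10})\rceil\le2n$. Choose independent fair bits $f_1(e),\dots,f_L(e)$ for each possible hyperedge $e$, and set
\[
H_i=\{e\in H: f_1(e)=\dots=f_i(e)=1\},
\]
so that $H_0=H$. Our sketch consists of recovery sketches of $H_0,\dots,H_{L-1}$, each with its own independent randomness. It is linear in $H$, because each $H_i$ is a coordinate projection of $H$. It is decoded as follows.

\medskip
\begin{algorithm}[H]
\caption{Sparsify}\label{alg:sparsify}
$F_L\leftarrow\emptyset$.\\
\For{$i=L-1,\dots,0$}{
$F_i\leftarrow\mathrm{Extend}(F_{i+1},\text{ sketch of }H_i)$ and $P_i\leftarrow P(F_i)$.
}
With $P_{-1}=\{V\}$, let $E_i$ be the set of hyperedges of $F_i$ that cross $P_i$ but not $P_{i-1}$.\\
\Return{$E_0\cup\dots\cup E_{L-1}$, with weight $2^i$ on the hyperedges of $E_i$.}
\end{algorithm}

\subsection{One Level of Sampling}

\begin{lemma}\label{lem:halving}
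Let $G'$ keep each hyperedge of $G$ independently with probability $1/2$. For $X\subseteq G$ put $\err(X)=\big|\,2|X\cap G'|-|X|\,\big|$. With probability at least $1-n^{-13}$, the following hold for every partition $Q$:
\begin{enumerate}
\item $\err(X)\le n\sqrt{|X|}$ for $X=\partial_QG$ and for $X=\partial_QC(G)$;
\item $\err(X)\le\delta|X|$ for $X=\partial_QC(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $X$, Hoeffding's inequality gives $\Pr[\err(X)>t]\le2e^{-t^2/(2|X|)}$. There are at most $n^n$ partitions, so (1) fails with probability at most $4n^ne^{-n^2/2}\le n^{-14}$. For (2), group the nonempty sets $X$ by the integer $\alpha$ with $\alpha\kappa\le|X|<(\alpha+1)\kappa$. By Claim~\ref{clm:count}, the failure probability is at most
\[
\sum_{\alpha\ge1}n^{3(\alpha+1)}\cdot2e^{-\delta^2\alpha\kappa/2}\le\sum_{\alpha\ge1}2n^{6\alpha-20\alpha}\le4n^{-14}.\qedhere
\]
\end{proof}

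\subsection{Proof of Theorem~\ref{thm:main}}

The sketch has $O(Lnr\kappa\Lambda^4)=O(nr\log(mn)\Lambda^7/\eps^2)$ bits. Except with probability $n^{-10}+Ln^{-13}$, the sample $H_L$ is empty and the conclusions of Lemma~\ref{lem:halving} hold for $(G,G')=(H_i,H_{i+1})$ for all $i<L$. Fix bits $f_j(e)$ for which this is so.

\begin{claim}\label{clm:bases}
Except with probability $Ln^{-13}$, each $F_i$ is a basis of $H_i$, and $F_L\subseteq\dots\subseteq F_0$.
\end{claim}

\begin{proof}
The empty set is a basis of $H_L$. Suppose that $F_{i+1}$ is a basis of $H_{i+1}$, and let $X=\partial_{P(F_{i+1})}H_i$. Then $X\cap H_{i+1}\subseteq F_{i+1}$, which has at most $\kappa n$ elements. By Lemma~\ref{lem:halving}(1),
\[
|X|\le2\kappa n+n\sqrt{|X|}\le2\kappa n+\frac{n^2+|X|}{2},
\]
so $|X|\le4\kappa n+n^2\le M$. The set $F_{i+1}$ was computed without using the recovery sketch of $H_i$. We may therefore condition on it and apply Theorem~\ref{thm:recovery}.
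\end{proof}

Assume this event too. The total failure probability is at most $n^{-10}+2Ln^{-13}\le n^{-9}$. The output lies in $F_0\subseteq H$, so it has at most $\kappa n=O(n\Lambda^3/\eps^2)$ hyperedges. The next claim completes the proof.

\begin{claim}\label{clm:error}
For every partition $Q$, the weight of the output hyperedges crossing $Q$ is within $\eps z$ of $z=|\partial_QH|$.
\end{claim}

\begin{proof}
Put $C_i=C(H_i)$, $G_0=H$, and $G_{i+1}=C_i\cap H_{i+1}$. Since cores are monotone,
\[
G_0\supseteq C_0\supseteq G_1\supseteq C_1\supseteq\dots\supseteq G_L=\emptyset .
\]
Since $P_i=P(H_i)$ and $\partial_{P_i}H_i\subseteq F_i\subseteq H_i$, we have $E_i=G_i\setminus C_i$. In particular the sets $E_i$ are disjoint. Define
\[
Z_i=\sum_{j<i}2^j|\partial_QE_j|+2^i|\partial_QG_i|
\qquad\text{and}\qquad c_i=|\partial_QC_i| .
\]
Then $Z_0=z$, the output weight crossing $Q$ is $Z_L$, and $2^ic_i\le Z_i$. Also $Z_{j+1}-Z_j=2^j(2|\partial_QG_{j+1}|-c_j)$, so Lemma~\ref{lem:halving} gives
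\[
|Z_{j+1}-Z_j|\le2^j\min\big(n\sqrt{c_j},\ \delta c_j\big).
\]
We prove $|Z_i-z|\le\eps z$ by induction on $i$. The induction hypothesis gives $2^jc_j\le Z_j\le2z$ for all $j<i$. Split these levels $j$ into three ranges.
\begin{enumerate}
\item If $2^j\le\eps^2z/(100n^2)$, then $|Z_{j+1}-Z_j|\le n2^{j/2}\sqrt{2z}$. These bounds form a geometric series with sum at most $\frac{\sqrt2}{10(1-2^{-1/2})}\,\eps z\le\eps z/2$.
\item If $\eps^2z/(100n^2)<2^j\le2z$, then $|Z_{j+1}-Z_j|\le2\delta z$. There are at most $2\Lambda+9\le3\Lambda$ such levels, so they contribute at most $6\Lambda\delta z=\eps z/2$.
\item If $2^j>2z$, then $c_j=0$ and $Z_{j+1}=Z_j$.
\end{enumerate}
Adding the three contributions gives $|Z_i-z|\le\eps z$.
\end{proof}

\section{Star Approach to Theorem~\ref{thm:recovery}}\label{sec:recovery}

\subsection{The Algorithm}

\begin{definition}
A \emph{spoke} is a pair $(e,u)$, where $e$ is a possible hyperedge and $u\in e\setminus\{\min e\}$. Its \emph{ends} are $\min e$ and $u$. For a hypergraph $G$ and a set $A\subseteq V$, let $x_A(G)$ be the vector indexed by spokes with entries
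\[
x_A(G)_{(e,u)}=\mathbf 1[e\in G]\cdot\big(\mathbf 1[u\in A]-\mathbf 1[\min e\in A]\big).
\]
\end{definition}

There are $N\le n^{r+1}$ spokes. Let $h(d)=1+\frac12+\dots+\frac1d$, with $h(0)=0$, and set
\[
D=2\kappa+h(nM)=O(\kappa),\qquad T=\lceil D\ln(2n^{14}D)\rceil=O(\kappa\Lambda).
\]
Choose $b=O(\Lambda)$ so that $2^b\ge nM$ and $nT(2b+1)2^{-b}\le n^{-13}/2$. Draw independent priority functions $\pi_1,\dots,\pi_T$ on the spokes. The recovery sketch of $G$ consists of the samplers
\[
\mathcal S_{\pi_t}\big(x_{\{v\}}(G)\big)\qquad\text{for all }t\in[T]\text{ and }v\in V.
\]
It is linear in $G$, and it has $O(nTb^2\log N)=O(nr\kappa\Lambda^4)$ bits.

\begin{definition}
Let $F\subseteq G$ be independent. A spoke $(e,u)$ is \emph{live} if $e\in G\setminus F$ and its ends lie in different parts of $P(F)$; we then say that it is \emph{at} each of these two parts. Let $d_A$ be the number of live spokes at a part $A$. The part is \emph{active} if $d_A>0$.
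\end{definition}

The live spokes at $A$ are exactly the support of
\begin{equation}\label{eq:query}
x_A(G\setminus F)=\sum_{v\in A}x_{\{v\}}(G)-x_A(F).
\end{equation}
By linearity, a decoder that knows $F$ can form a sampler for this vector.

\medskip
\begin{algorithm}[H]
\caption{Extend($F$, sketch of $G$)}\label{alg:extend}
\For{$t=1,\dots,T$}{
For each $A\in P(F)$, decode $\mathcal S_{\pi_t}(x_A(G\setminus F))$ to draw the live spoke at $A$ of least priority, if there is one.\\
\For{each distinct spoke $(e,u)$ drawn, in increasing order of $\pi_t$}{
If $(e,u)$ is still live for the current $F$, add $e$ to $F$.
}
}
\Return{$F$.}
\end{algorithm}
\medskip

By Claim~\ref{clm:tight}, the set $F$ stays independent and its parts only merge. So a spoke that is not live never becomes live, and there are never more than $nM$ live spokes.

\subsection{Analysis with a Potential Function}

We first study the \emph{ideal} run, in which every sampler answers correctly. Let $\mu$ be the largest size of an independent subset of $G$, let $s(F)$ be the number of active parts, and define
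\[
\Phi(F)=2(\mu-|F|)+\sum_{A\in P(F)}h(d_A).
\]

\begin{claim}\label{clm:size}
We have $s(F)\le\Phi(F)\le D\cdot s(F)$. If $s(F)=0$, then $F$ is a basis of $G$.
\end{claim}

\begin{proof}
Let $Q$ be obtained from $P(F)$ by merging all active parts into one. If $e\in G\setminus F$ crosses $P(F)$, then every part that $e$ meets is active, because the spokes of $e$ connect its vertices. Hence $\partial_QG\subseteq F$. When $s(F)=0$, this says that $F$ is a basis. In general, counting hyperedges inside parts and across parts gives
\[
\mu\le\kappa(n-|Q|)+|\partial_QG|
\qquad\text{and}\qquad
|F|\ge\kappa(n-|P(F)|)+|\partial_QG| ,
\]
where the second inequality uses that the parts of $P(F)$ are tight. So $0\le\mu-|F|\le\kappa\, s(F)$. Finally, $1\le h(d_A)\le h(nM)$ for active parts, and $h(d_A)=0$ for the others.
\end{proof}

\begin{claim}\label{clm:progress}
If an ideal round starts from $F$ and ends with $F'$, then $\E[\Phi(F')]\le\Phi(F)-s(F)$.
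\end{claim}

\begin{proof}
Parts $A$ and degrees $d_A$ refer to the start of the round. Let $d'_A$ count those of the $d_A$ spokes at $A$ that are still live at the end. For active $A$, let $Y_A$ indicate that the spoke drawn by $A$ is still live when its turn comes, so that its hyperedge is added. A spoke is drawn by at most two parts, so
\[
2(|F'|-|F|)\ge\sum_{A\text{ active}}Y_A .
\]
A part $B$ of $P(F')$ is a union of old parts, and its new degree is $\sum_{A\subseteq B}d'_A$. The function $h$ is subadditive, so $B$ contributes at most $\sum_{A\subseteq B}h(d'_A)$ to $\Phi(F')$. Also $h(d_A)-h(d'_A)\ge(d_A-d'_A)/d_A$ for active $A$. Therefore
\[
\Phi(F)-\Phi(F')\ge\sum_{A\text{ active}}\Big(Y_A+1-\frac{d'_A}{d_A}\Big).
\]
It remains to show that $\E[Y_A]\ge\E[d'_A]/d_A$ for each active $A$.

List the initially live spokes by priority; this order is uniformly random. Condition on the portion of the list strictly before the first spoke at $A$. A spoke is drawn exactly when it is the first in the list at one of its two parts. So this portion determines which of its own spokes are drawn, and hence determines the independent set held when the turn of $A$'s spoke comes. Suppose that $y$ of the $d_A$ spokes at $A$ are live at that moment. Under the conditioning, the spoke drawn by $A$ is uniform among all $d_A$ of them, so $Y_A=1$ with probability $y/d_A$. Since $d'_A\le y$ always, taking expectations finishes the proof.
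\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
By Claims~\ref{clm:size} and~\ref{clm:progress}, each ideal round multiplies $\E[\Phi]$ by at most $1-1/D$, and initially $\Phi\le nD$. If $F$ is not a basis, then $\Phi(F)\ge1$. So by Markov's inequality, the ideal run fails to end with a basis with probability at most $nDe^{-T/D}\le n^{-13}/2$.

The vectors \eqref{eq:query} queried in round $t$ of the ideal run are determined by $\pi_1,\dots,\pi_{t-1}$, and each has at most $nM\le2^b$ nonzero entries. There are at most $nT$ queries in all. By Fact~\ref{fact:sampler} and a union bound, the samplers answer all of them correctly except with probability $nT(2b+1)2^{-b}\le n^{-13}/2$. When they do, the actual run coincides with the ideal run.
\end{proof}

\begin{remark}\label{rmk:time}
Given access to the random choices, decoding takes expected time $\poly(n/\eps)$. The set $F$ has at most $\kappa n$ hyperedges. Vertices $u,v$ share a part of $P(F)$ exactly when the submodular function $\kappa(|W|-1)-|F[W]|$ has minimum $0$ over the sets $W\supseteq\{u,v\}$, and this can be tested in polynomial time. Opening a sampler is Reed--Solomon syndrome decoding.
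\end{remark}

\appendix

\section{Construction of the $\ell_0$-sampler}\label{sec:sampler}

\begin{proof}[Proof of Fact~\ref{fact:sampler}]
Fix a prime $p$ with $N<p\le2N$. For $j=0,\dots,2b$, let $x^{(j)}$ be $x$ with the coordinates of priority above $2^{-j}$ set to zero. For each $j$, store the $2b$ power sums
\[
\sum_{a\in[N]}x^{(j)}_a\,a^l \bmod p,\qquad l=0,\dots,2b-1 .
\]
This takes $O(b^2\log N)$ bits. Any at most $2b$ columns of this Vandermonde matrix are linearly independent modulo $p$. So distinct vectors in $\{0,\pm1\}^N$ with at most $b$ nonzero entries have distinct lists of power sums.

If all stored sums vanish, the decoder reports $x=0$. Otherwise it takes the largest $j$ with a nonzero sum, finds the vector with at most $b$ nonzero entries that has the sums of level $j$, and returns the element of least priority in its support. This is correct when $x=0$. It is also correct whenever the last nonzero vector $x^{(j)}$ has at most $b$ nonzero entries, since that vector contains the element we want.

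So a failure requires either that $x^{(2b)}\ne0$, or that for some $j<2b$ the vector $x^{(j)}$ has more than $b$ nonzero entries while $x^{(j+1)}=0$. The first event has probability at most $2^b\cdot2^{-2b}=2^{-b}$. Each of the other $2b$ events has probability at most $2^{-b}$, because each entry of $x^{(j)}$ survives to $x^{(j+1)}$ independently with probability $1/2$.
\end{proof}

\begin{remark}
The sketch can equally be made linear over the integers, by leaving the sums of the residues $a^l\bmod p$ unreduced. In Theorem~\ref{thm:main} each counter then has magnitude at most $mnp=n^{O(r)}$, so the size bound is unchanged.
\end{remark}

\end{document}
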